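\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,booktabs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{La}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newenvironment{Prf}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Constant rank subspaces of small width in $\PG(\F_q^n\otimes\F_q^n)$, and Menichetti's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The orbits of $n$-dimensional spaces of $n\times n$ matrices over $\F_q$ with constant rank $n$ correspond to the isotopy classes of $n$-dimensional division algebras over $\F_q$. Menichetti asserted in 1996 that, for $n$ prime and $q$ large, every such algebra is isotopic to a field or a twisted field. Nagy and Zhou recently found counterexamples. We prove a corrected version of the assertion for all multiplications $\sum_{i,j\le d}c_{ij}x^{q^i}y^{q^j}$ on $\F_{q^n}$ with $d\le n^{1/4}/6$ and arbitrary coefficients in $\F_{q^n}$. Exactly one further family occurs. It is given by a $3\times3$ determinant and contains the examples of Nagy and Zhou. The classification extends to composite $n$ without small prime divisors. We also determine the orbits and stabilisers in the third family, and show that none of its members can be represented by symmetric matrices. The proof attaches a linear algebraic group to the multiplication and shows that this group is solvable.
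\end{abstract}

\section{Introduction}\label{intro}

\subsection{Set-up and summary of the results}
Write $F=\F_{q^n}$, and let $\Tr$ and $\N$ be the trace and norm from $F$ to $\F_q$. By a {\em tensor} we mean an $\F_q$-trilinear form $T$ on $F$. It defines a multiplication by $T(x,y,z)=\Tr((x\circ y)z)$, and it is {\em nonsingular} if this multiplication has no zero divisors. Equivalently, the bilinear forms $T(x,\cdot,\cdot)$ make up an $(n-1)$-dimensional subspace of $\PG(\F_q^n\otimes\F_q^n)$ all of whose points have rank $n$. Nonsingularity is preserved when the three variables are permuted. Two tensors are {\em isotopic} if they differ by invertible $\F_q$-linear substitutions in the three variables, that is, if their subspaces lie in the same orbit of $\PGL(n,\F_q)\times\PGL(n,\F_q)$. See \cite{Knuth,Lavrauw} for background.

Given a generator $\sigma$ of $\mathrm{Gal}(F/\F_q)$, every nonzero tensor can be written as
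\begin{equation}\label{expr}
T(x,y,z)=\Tr\Big(\sum_{(a,b)\in\Pi}c_{ab}\,x^{\sigma^{-a}}y^{\sigma^{-b}}z\Big),\qquad c_{ab}\in F^\times,
\end{equation}
with $\Pi\subset\Z^2$ finite. Let $k_x$, $k_y$ and $k_z$ be the differences between the largest and smallest values on $\Pi$ of $b$, $a$ and $a-b$, respectively. We say that $T$ has {\em width at most $k$} if $k_x,k_y,k_z\le k$ for some choice of $\sigma$ and of the expression \eqref{expr}. No condition is placed on the coefficients or on the number of terms.

For $A\in F^\times$ write $\sigma_A(x)=Ax^\sigma$. We call
\[
D_{A,B,C}(x,y,z)=\Tr\det\left[\begin{matrix}x&\sigma_A(x)&\sigma_A^2(x)\\ y&\sigma_B(y)&\sigma_B^2(y)\\ z&\sigma_C(z)&\sigma_C^2(z)\end{matrix}\right]
\]
a {\em determinant tensor}. It has width at most $4$. Our main result is the following.

\begin{Thm}\label{main}
Let $k\ge1$, let $n>1$ have no prime divisor smaller than $42k^4$, and let $q>10n^{13/3}$. Then every nonsingular tensor of width at most $k$ on $\F_{q^n}$ is isotopic to one of the tensors in Table~\ref{table:main}. Conversely, all tensors in the table are nonsingular, and tensors in different rows are not isotopic.
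\end{Thm}

\begin{table}[!t]
\begin{tabular}{lll}
\toprule
Type & Representative & Conditions\\
\midrule
Field & $\Tr(xyz)$ & \\
\addlinespace[2pt]
Twisted field & $\Tr\big((xy-c\,x^\rho y^{\rho'})z\big)$ & $\N(c)\neq0,1$, and ($*$)\\
\addlinespace[2pt]
Determinant & $D_{A,B,C}$ & $\N(A),\N(B),\N(C)$ distinct\\
\bottomrule
\end{tabular}
\caption{Nonsingular tensors of small width. Condition ($*$) is that each of $\rho$, $\rho'$ and $\rho^{-1}\rho'$ generates $\mathrm{Gal}(F/\F_q)$. In the last row, $\sigma$ may be any generator.}
\label{table:main}
\end{table}

Taking $k=2d$ gives the result stated in the abstract.

\begin{Cor}
Let $n$ be prime, $q>10n^{13/3}$ and $1\le d\le n^{1/4}/6$. If
\[
x\circ y=\sum_{i,j=0}^dc_{ij}x^{q^i}y^{q^j},\qquad c_{ij}\in\F_{q^n},
\]
has no zero divisors, then it is isotopic to a field, a twisted field, or the multiplication of a determinant tensor.
\end{Cor}

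The classification is carried out in Sections~\ref{sec:group}--\ref{sec:alt}. In Section~\ref{sec:stabs} we separate the orbits, compute the stabilisers of the determinant tensors, and show that these tensors have no symmetric representatives.

\subsection{Historical context and commentary on the results}
Lavrauw and Sheekey \cite{LaSh} classified the lines of $\PG(\F_q^3\otimes\F_q^3)$, and Lavrauw and Popiel \cite{LaPo} determined their symmetric representatives and the corresponding stabilisers. In both papers the lines of constant rank $3$ need an argument of their own, and they have no counterpart over an algebraically closed field. For matrices of order $n$, the largest subspaces of constant rank $n$ are those considered here, and the problem of classifying them goes back to Dickson \cite{Dickson}.

For $n=3$, Menichetti \cite{Me77} proved that only fields and Albert's twisted fields \cite{Albert} occur. Kaplansky \cite{Kap} conjectured the same for $n=5$ and large $q$, and Menichetti \cite{Me96} asserted it for every prime $n$ and large $q$. In 2026, Nagy and Zhou \cite{NZ} disproved both statements. Their examples exist for $q\equiv1\pmod 3$ and all $n\ge5$ coprime to $6$. Up to a scalar, they are the tensors $D_{1,\omega,\omega^2}$ with $\omega$ of order $3$ in $\F_q^\times$. Our proof that determinant tensors are nonsingular extends their factorisation of the multiplication into three two-term operators, and Section~\ref{sec:stabs} follows their use of the linear factors of the determinant as invariants.

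Those examples raise the question of whether longer formulas give more and more new algebras. Theorem~\ref{main} shows that they do not, for widths up to a constant multiple of $n^{1/4}$. It does not settle the problem for unrestricted width, which remains open here. We have not tried to optimise the constants.

The reduction to a reducible determinant by counting points is the starting point of \cite{Me96}. From there we regard $x\circ y=0$ as a linear recurrence in $y$, and record how its solutions change when finitely many terms of $x$ are altered. This gives a connected algebraic group, similar in spirit to the Galois group of a difference equation \cite{vdPS}. We show that the group is solvable, and then recover the tensor from a stable line and a stable plane. The answer was suggested by Grozman's classification \cite{Grozman} of invariant bilinear differential operators, in which one exceptional operator arises from a $3\times3$ Wronskian. No result of \cite{Grozman} or \cite{vdPS} is used.

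\section{Preliminaries}\label{prelims}

\subsection{The split form of a tensor}
Given \eqref{expr}, put $c_{ab}=0$ for $(a,b)\notin\Pi$, and let $t(i,j,l)=\sigma^l(c_{l-i,l-j})$ for $i,j,l\in\Z$. Then
\begin{equation}\label{transl}
t(i+1,j+1,l+1)=t(i,j,l)^\sigma.
\end{equation}
In particular, the support of $t$ is invariant under translation by $(1,1,1)$. The numbers $k_x,k_y,k_z$ measure the ranges of $l-j$, $l-i$ and $i-j$ on this support, so they are permuted when the variables are permuted. Replacing a variable by one of its conjugates is an isotopy, and shifts the corresponding index.

Let $\xi_0,\ldots,\xi_{n-1}$ be independent indeterminates, extended to an $n$-periodic sequence $\xi$. Let $\Omega$ be an algebraic closure of $F(\xi_0,\ldots,\xi_{n-1})$. By a {\em sequence} we mean an element of $\Omega^\Z$. For sequences $x$ and $y$, define the sequence $M(x)y$ by
\[
(M(x)y)_l=\sum_j\mu_{lj}(x)\,y_j,\qquad \mu_{lj}(x)=\sum_it(i,j,l)\,x_i .
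\]
We refer to the equation $(M(x)y)_l=0$ as {\em row $l$}.

Choose an automorphism $\phi$ of $\Omega$ that extends $\sigma$ and maps $\xi_i$ to $\xi_{i+1}$. Define a semilinear bijection $\Phi$ of the space of sequences by $(\Phi y)_{j+1}=\phi(y_j)$. Then $\Phi\xi=\xi$, and $M(\Phi x)\Phi y=\Phi(M(x)y)$ by \eqref{transl}.

The map $u\mapsto(u^{\sigma^i})_i$ identifies $F\otimes_{\F_q}\Omega$ with the space of $n$-periodic sequences, and it identifies left multiplication by $x$ with $M(x)$. For $n$-periodic $x$, let $f(x)$ be the determinant of $M(x)$ on this space. It is a form of degree $n$ in $x_1,\ldots,x_n$.

\begin{La}\label{factors}
Under the hypotheses of Theorem~\ref{main}, and for an expression \eqref{expr} of width at most $k$, the number $\nu$ of absolutely irreducible factors of $f$ divides $n$ and is at least $42k^4$. Each factor involves at most $(k+1)n/\nu$ of the variables $x_i$.
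\end{La}

\begin{Prf}
In coordinates for an $\F_q$-basis of $F$, the form $f$ has coefficients in $\F_q$ and no nontrivial zero over $\F_q$. By Chevalley's theorem it has no proper factor over $\F_q$. It is therefore a product of $\nu$ conjugate absolutely irreducible forms, where $\nu$ divides $n$.

By \cite[Theorem~5.2]{CM}, the number of zeros over $\F_q$ of an absolutely irreducible polynomial of degree $n$ in $m$ variables differs from $q^{m-1}$ by at most
\[
(n-1)(n-2)q^{m-3/2}+5n^{13/3}q^{m-2}.
\]
This is less than $q^{m-1}$ when $q>10n^{13/3}$. Applying it to a dehomogenisation of $f$ shows that $\nu\neq1$, so $\nu\ge42k^4$.

In the variables $x_i$, conjugation acts on the coefficients and shifts the indices. Hence all factors involve the same number of variables. Each $x_i$ occurs in at most $k+1$ rows of the matrix, and so in at most $k+1$ factors. The last assertion follows by double counting.
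\end{Prf}

This is the only use of the bound on $q$.

\subsection{Reduced tensors}

\begin{Def}
\textnormal{The expression \eqref{expr} is {\em reduced} if the following hold.
\begin{itemize}
\item[(R1)] No nonzero sequence $y$ satisfies $\sum_jt(i,j,l)y_j=0$ for all $i,l$, and the same is true for the other two variables.
\item[(R2)] If $|\Pi|>1$, then $\Pi$ is not contained in a coset of $g\Z^2$ for any $g>1$.
\end{itemize}}
\end{Def}

If one of $k_x,k_y,k_z$ is zero in a reduced expression, then $|\Pi|=1$. For example, if $k_y=0$ then the equations in (R1) form a single recurrence of order $k_x$, which has a nonzero solution unless $k_x=0$.

\begin{La}\label{reduce}
Under the hypotheses of Theorem~\ref{main}, $T$ is isotopic to a tensor with a reduced expression of width at most $k$.
\end{La}

\begin{Prf}
Among all expressions of width at most $k$ for isotopes of $T$, choose one with $k_x+k_y+k_z$ minimal. If (R2) fails then $g\le k$, so $\sigma^g$ is a generator. Shifting indices and replacing $\sigma$ by $\sigma^g$ contradicts minimality.

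Suppose that (R1) fails, say for $y$. The skew Laurent polynomial ring $R=F[\sigma,\sigma^{-1}]$ acts on $F$. It also acts on sequences, by $(\sigma y)_l=y_{l+1}$ and $(cy)_l=c^{\sigma^l}y_l$. Put $P_a=\sum_bc_{ab}\sigma^{-b}$, and let $P$ generate the left ideal $\sum_aRP_a$, which is principal by the division algorithm. Some nonzero sequence is annihilated by every $P_a$, and hence by $P$. So $P$ is not a monomial.

Writing $P_a=P_a'P$ gives $T(x,y,z)=T'(x,Py,z)$. Since $T$ is nonsingular, $P$ is bijective on $F$, and $T'$ is isotopic to $T$. In passing to $T'$, the number $k_y$ is unchanged, while $k_x$ and $k_z$ decrease by the difference between the extreme exponents of $P$. This contradicts minimality.
\end{Prf}

\subsection{Properties of the determinant tensors}

\begin{La}\label{det}
Let $n>1$ be coprime to $6$, and let $q$ be arbitrary.
\begin{itemize}
\item[(i)] $D_{A,B,C}$ is nonsingular if and only if $\N(A)$, $\N(B)$ and $\N(C)$ are distinct. In that case $f$ is a multiple of $x_1\cdots x_n$.
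\item[(ii)] Multiplying the determinant in the definition of $D_{A,B,C}$ by an element of $F^\times$ has the same effect as multiplying $x$, $y$ and $z$ by suitable elements of $F^\times$.
\end{itemize}
\end{La}

\begin{Prf}
(i) Let $x\neq0$, and put $B'=B/A$, $C'=C/A$ and $m=x\,\sigma_A(x)\,\sigma_A^2(x)$. Dividing each column by its first entry shows that
\[
D_{A,B,C}(x,y,z)=\Tr\big(m\,(C'UV^\sigma-B'U^\sigma V)\big),
\]
where $U=(\sigma_{B'}-1)(y/x)$ and $V=(\sigma_{C'}-1)(z/x)$. By Hilbert's Theorem~90, the maps $\sigma_{B'}-1$ and $\sigma_{C'}-1$ are both bijective if and only if $\N(B')\neq1\neq\N(C')$. The displayed form vanishes for all $V$ if and only if $mC'U=(mB')^\sigma U^{\sigma^2}$. As $\sigma^2$ is a generator, this has a solution $U\neq0$ if and only if $\N(B')=\N(C')$.

The same computation applies to $n$-periodic sequences with all $x_i\neq0$, norms being replaced by products over a period. Thus, when the norms are distinct, $f$ has no zero with all $x_i\neq0$, and so it is a monomial. By \eqref{transl} it is a multiple of $x_1\cdots x_n$.

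(ii) Replacing $(x,y,z)$ by $(gx,gy,\varepsilon gz)$, with $g\in F^\times$ and $\varepsilon\in\F_q^\times$, multiplies the determinant by $\varepsilon g^{1+\sigma+\sigma^2}$. If $g^{1+\sigma+\sigma^2}=1$ then $g^{\sigma^3}=g$, so $g$ is a cube root of unity in $\F_q$. By comparing orders, the image of $g\mapsto g^{1+\sigma+\sigma^2}$ is the group of all elements whose norm is a cube in $\F_q^\times$. Since $3\nmid n$, its product with $\F_q^\times$ is $F^\times$.
\end{Prf}

\section{The group of a nonsingular tensor}\label{sec:group}

In Sections~\ref{sec:group}--\ref{sec:alt}, $T$ satisfies the hypotheses of Theorem~\ref{main} and is given by a reduced expression with $|\Pi|>1$. Each type in Table~\ref{table:main} is closed, up to isotopy, under permutations of the variables. After decreasing $k$ if necessary, we may therefore assume that
\[
k=k_x\ge k_y,k_z\ge1 .
\]
Shift the indices so that the smallest values of $a$ and of $b$ on $\Pi$ are zero. Row $l$ then involves only those $x_i$ and $y_j$ with $i,j\in[l-k,l]$. Its extreme coefficients
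\[
\lambda_l=\mu_{ll}\quad\text{and}\quad\lambda'_l=\mu_{l,l-k}
\]
are nonzero linear forms in $x$.

Call $x$ {\em regular} if $\lambda_l(x)\lambda_l'(x)\neq0$ for all $l$. In that case $M(x)y=0$ is a recurrence of order $k$ that can be solved in both directions, so $\cK(x)=\ker M(x)$ has dimension $k$. The sequence $\xi$ is regular, and we write $\cK=\cK(\xi)$.

A {\em window} is a finite interval $W\subset\Z$, and its {\em length} is $|W|$. A {\em modification on $W$} is a regular sequence $x$ that agrees with $\xi$ outside $W$. These form a dense open subset of $\Omega^W$. Given a modification $x$ and $\eta\in\cK$, there is a unique $y\in\cK(x)$ with $y_j=\eta_j$ for $j\ll0$. For $j\gg0$ it agrees with a unique element of $\cK$, which we denote by $S(x)\eta$. Thus $S$ is a morphism from the modifications on $W$ to $\GL(\cK)$, and $S(\xi)=1$. We record four facts.

\begin{itemize}
\item[(F1)] If $y\in\cK(x)$ agrees with a fixed element of $\cK$ for $j\ll0$, then $y_j$ depends only on the $x_i$ with $i\le j$. If instead it agrees with a fixed element for $j\gg0$, then $y_j$ depends only on the $x_i$ with $i\ge j$. To see this, solve row $j$, respectively row $j+k$, for $y_j$. The second statement uses $k_y\le k_x$.
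\item[(F2)] Let $x$ and $x'$ be modifications on $W$ and $W'$, where $\min W'-\max W>k$. No row is affected by both, so making both changes gives a modification $x''$ with $S(x'')=S(x')S(x)$.
\item[(F3)] Multiplying the determinants of the companion matrices of the rows gives
\[
\det S(x)=\prod_l\frac{\lambda_l'(x)\lambda_l(\xi)}{\lambda_l(x)\lambda'_l(\xi)}.
\]
\item[(F4)] Define $\gamma\in\GL(\cK)$ by $(\gamma\eta)_j=\eta_{j+n}$. Let $x$ be a modification on $[1,n-k]$, and let $\bar x$ be the $n$-periodic sequence agreeing with $x$ on $[1,n]$. Then $f(\bar x)=0$ if and only if $\gamma S(x)$ has eigenvalue $1$. Indeed, rows $1,\ldots,n$ are the same for $x$ and $\bar x$. The solution of these rows that agrees with $\eta$ on $[1-k,0]$ agrees with $S(x)\eta$ on $[n+1-k,n]$.
\end{itemize}

For $v\in\Z$, let $\cS_v$ be the set of all $S(x)$ with $x$ a modification on $[v+1,v+4k+1]$. It contains $1$ and is the image of an irreducible variety. Any collection of such sets therefore generates a closed connected subgroup of $\GL(\cK)$, by \cite[Proposition~2.2]{Borel}. Let $H$ be the group generated by all the $\cS_v$. Conjugation by $\Phi$ maps $\cS_v$ to $\cS_{v+1}$. Conjugation by $\gamma$ also permutes these sets, so $\gamma$ normalises $H$.

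A {\em block} is an interval of length $k^2+5k+1$.

\begin{La}\label{blocks}
Given $2k^2$ disjoint blocks, every $h\in H$ equals $S(x)$ for a modification $x$ that differs from $\xi$ only inside these blocks, and not in the last $k$ positions of any block.
\end{La}

\begin{Prf}
Let $H_v$ be generated by $\cS_0,\ldots,\cS_v$. As $\dim H\le k^2$, we have $H_v=H_{v+1}$ for some $v\le k^2$. Then $\Phi H_v\Phi^{-1}\subseteq H_v$, with equality because both groups are connected and have the same dimension. Hence $H_v=H$, and any $k^2+1$ consecutive sets $\cS_v$ generate $H$.

Let $P\neq H$ be an irreducible closed subset of $H$ containing $1$. Among any $k^2+1$ consecutive sets there is one with $\cS_vP\not\subseteq P$, since otherwise $H$ would stabilise $P$. The closure of $\cS_vP$ is then irreducible and has larger dimension than $P$.

A block without its last $k$ positions contains $k^2+1$ consecutive windows of length $4k+1$. Going through the first $k^2$ blocks from left to right, we can therefore choose one window in each so that the product of the corresponding sets $\cS_v$ is dense in $H$. The same holds for the other $k^2$ blocks. The product of two dense constructible subsets of $H$ is $H$, so the lemma follows from (F2).
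\end{Prf}

\begin{La}\label{noeig}
No element of $\gamma H$ has eigenvalue $1$.
\end{La}

\begin{Prf}
Let $\nu$ be as in Lemma~\ref{factors}. Since $\nu\ge42k^4\ge(4k^2+k+1)(k^2+5k+1)$, the interval $[1,n]$ contains $(4k^2+k+1)n/\nu$ disjoint blocks.

Suppose that $\gamma h$ has eigenvalue $1$. Use the first $2k^2$ blocks to find $x$ with $S(x)=h$. By (F4), some absolutely irreducible factor $f_1$ of $f$ vanishes at $\bar x$. At most $(k+1)n/\nu$ blocks contain a variable of $f_1$, so at least $2k^2$ of the unused blocks contain none. Use these to realise $h^{-1}$. The two changes together give a modification $x'$ with $S(x')=1$ and $f_1(\bar x')=f_1(\bar x)=0$. By (F4), $\gamma$ has eigenvalue $1$, and hence $f(\xi)=0$. This is impossible, because $f\neq0$ and the $\xi_i$ are indeterminates.
\end{Prf}

\begin{Pro}\label{solv}
The group $H$ is solvable and is contained in $\mathrm{SL}(\cK)$.
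\end{Pro}

\begin{Prf}
Choose a Borel subgroup of $H$ and a maximal torus $E$ in it. All such pairs are conjugate in $H$, so some $\gamma'\in\gamma H$ normalises both. It permutes the weights of $E$ on $\cK$, and these generate the character group of $E$. Hence $\gamma'$ acts on this group with finite order.

Suppose that $\gamma'$ fixes a nontrivial character of $E$. Then it also fixes a nontrivial cocharacter $\theta$, and so preserves a nonzero subspace of $\cK$ on which $\theta(c)$ acts as $c^e$, for some $e\neq0$. For suitable $c\in\Omega^\times$, the element $\gamma'\theta(c)$ has eigenvalue $1$ on this subspace. This contradicts Lemma~\ref{noeig}.

Now $\gamma'$ fixes the sum of the positive roots of the reductive quotient of $H$. So there are no roots, and $H$ is solvable. It also fixes the restriction of $\det$ to $E$. As $H$ is the product of $E$ and a unipotent group, $\det$ is trivial on $H$.
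\end{Prf}

Apply (F3) on a window of length $4k+1$ containing every index within distance $k$ of a variable of $\lambda_0$. Since $\det S(x)=1$, the form $\lambda_0$ is proportional to one of the $\lambda'_l$. By \eqref{transl}, the $\lambda_l$ and the $\lambda_l'$ are therefore the same family of linear forms, up to scalars and indexing. We write its members as
\begin{equation}\label{ell}
\ell_u=x_u+\cdots+c_ux_{u-r},\qquad c_u\neq0,\quad u\in\Z,
\end{equation}
where $0\le r\le k$, and $\ell_u=x_u$ if $r=0$. There is a fixed $s\ge0$ with $\lambda_l\sim\ell_{l-s}$. Here and below, $\sim$ denotes equality up to a factor in $\Omega^\times$.

\section{Stable lines}\label{sec:lines}

A subspace of $\cK$ is {\em $L$-stable} if it is preserved by $S(x)$ for every modification $x$ on a window of length at most $L$. By Proposition~\ref{solv} and the Lie--Kolchin theorem, $\cK$ has a $(4k+1)$-stable line.

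\begin{Pro}\label{lines}
Suppose that $\eta$ spans a $(3k+1)$-stable line of $\cK$. Then either $|\Pi|=2$, or $\eta_j=\alpha_j\xi_j$ for a sequence $\alpha$ satisfying
\begin{equation}\label{alt}
\alpha_j\,t(i,j,l)+\alpha_i\,t(j,i,l)=0\quad\text{and}\quad\alpha_j\,t(j,j,l)=0\qquad\text{for all }i,j,l.
\end{equation}
\end{Pro}

The proof occupies this section.

\subsection*{Separation of variables}
For a modification $x$ on a window $W$ of length at most $3k+1$, write $S(x)\eta=\chi(x)\eta$. The function $\chi$ is regular and nowhere zero on the complement of the hyperplanes $\ell_u=0$. Hence
\[
\chi(x)=\prod_u\big(\ell_u(x)/\ell_u(\xi)\big)^{m_u}
\]
for some integers $m_u$. If just one variable is allowed to differ from $\xi$, then the forms $\ell_u$ containing it have distinct roots. So $m_u$ can be read off by varying any one variable of $\ell_u$. All variables of $\ell_u$ lie in a common window, and it follows that $m_u$ is independent of $W$.

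The images of $\langle\eta\rangle$ under powers of $\Phi$ are stable lines, and their exponents are the shifts of the sequence $(m_u)$. Stable lines with different sequences of exponents afford different characters, so they are linearly independent. Thus $(m_u)$ has finitely many shifts, and is periodic.

\begin{La}\label{sep}
Regard all the $x_i$ as indeterminates, and define $X_j$ by $X_0=1$ and $X_j=\ell_j^{m_j}X_{j-1}$. There are rational functions $g_j\in\Omega(x_j)$ such that the functions $\Psi_j=X_jg_j$ satisfy $\Psi_j(\xi)=\eta_j$ and
\begin{equation}\label{row}
\sum_j\mu_{lj}\Psi_j=0\qquad\text{for all }l.
\end{equation}
\end{La}

\begin{Prf}
Let $W\supseteq[j-k,j+k]$, and let $\psi\in\cK(x)$ agree with $\eta$ far to the left. By (F1), $\psi_j$ involves only variables of index at most $j$, and $\psi_j/\chi$ only variables of index at least $j$.

Suppose that $\psi_j$ is not identically zero, and that $m_u\neq0$ for some $u>j$. We claim that $\ell_u$ involves no variable of index less than $j$. This is clear if $u\ge j+k$. Otherwise all variables of $\ell_u$ lie in $W$. Since $\ell_u$ involves $x_u$, it is neither a zero nor a pole of $\psi_j$. It is therefore a zero or a pole of $\psi_j/\chi$, which proves the claim.

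It follows that
\[
\psi_j\prod_{u\le j}\big(\ell_u(x)/\ell_u(\xi)\big)^{-m_u}=\frac{\psi_j}{\chi}\prod_{u>j}\big(\ell_u(x)/\ell_u(\xi)\big)^{m_u}
\]
is a function of $x_j$ alone. Setting the other variables equal to those of $\xi$ shows that it is independent of $W$. Call it $X_j(\xi)g_j$.

Now take $W=[l-2k,l+k]$. For $l-k\le j\le l$, the functions $\psi_j$ agree, up to a common nonzero factor, with the functions $\Psi_j/X_{l-k}$. The latter involve only variables in $W$. So row $l$ for $\psi$ gives \eqref{row}.
\end{Prf}

\subsection*{The case in which every $m_u$ is zero}
Here \eqref{row} reads $\sum_{i,j}t(i,j,l)x_ig_j(x_j)=0$. Write $\delta_j=(g_j(x_j)-g_j(x_j'))/(x_j-x_j')$, with $x_j'$ a new indeterminate. Taking divided differences in $x_i$ and $x_j$, where $i\neq j$, gives
\[
t(i,j,l)\,\delta_j+t(j,i,l)\,\delta_i=0 .
\]
Since $k_z>0$, for every $j$ there are $i\neq j$ and $l$ with $t(i,j,l)\neq0$. Hence $\delta_j$ is constant, and $g_j=\alpha_jx_j+\beta_j$ with $\alpha_j,\beta_j\in\Omega$. The linear part of \eqref{row} and (R1) give $\beta=0$. The quadratic part is \eqref{alt}.

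\subsection*{The case in which some $m_u$ is nonzero}
We show that $|\Pi|=2$. The $\ell_u$ are linearly independent, and by a {\em monomial} we now mean a Laurent monomial in the $\ell_u$. Since $(m_u)$ is periodic and nonzero, the number of forms occurring in $X_j$ tends to infinity with $|j|$. Put $J=\{j:\Psi_j\neq0\}$, and define operators $Q$ and $Q^-$ on sequences by
\[
(Qy)_l=\sum_{j\le l}t(l,j,l)\,y_j,\qquad(Q^-y)_l=\sum_{j<l}t(l,j,l)\,y_j .
\]
Then $Q\neq0$, because the value $a=0$ occurs on $\Pi$. Moreover, $t(l,l,l)\neq0$ if and only if $s=0$.

We use the following observation, which holds equally for $Q^-$ if $Q^-\neq0$. Let $b_0$ and $b_1$ be the least and greatest values of $l-j$ occurring in $Q$. If a sequence $y$ has finite support, with least and greatest elements $j_0$ and $j_1$, then by \eqref{transl}
\begin{equation}\label{ends}
(Qy)_{j_0+b_0}\neq0\quad\text{and}\quad(Qy)_{j_1+b_1}\neq0 .
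\end{equation}

\begin{La}\label{shape}
Put $Y_l=X_{l-1}$ if $s>0$, and $Y_l=X_{l-1}/\ell_l$ if $s=0$. There are $\alpha_l,\beta_l\in\Omega$ such that
\[
\Psi_l=Y_l(\alpha_l\ell_l+\beta_l),\qquad
(Q\Psi)_l=\begin{cases}-\alpha_l\lambda_lY_l&\text{if }s>0,\\ t(l,l,l)\,\beta_lY_l&\text{if }s=0.\end{cases}
\]
\end{La}

\begin{Prf}
For $j<l$, the function $\Psi_j/X_{l-1}$ does not involve $x_l$. By \eqref{row}, $\lambda_l\Psi_l/X_{l-1}$ is therefore a polynomial of degree at most $1$ in $x_l$, in which $x_l$ has coefficient $-(Q^-\Psi)_l/X_{l-1}$. Hence $\Psi_l/Y_l$ is also a polynomial of degree at most $1$ in $x_l$. It is the product of a power of $\ell_l$ and an element of $\Omega(x_l)$, so it has the form $\alpha_l\ell_l$ or $\alpha_lx_l+\beta_l$ with $\alpha_l,\beta_l\in\Omega$. Comparing coefficients of $x_l$ gives
\begin{equation}\label{Qminus}
(Q^-\Psi)_l=\begin{cases}-\alpha_l\lambda_lX_{l-1}&\text{if }s>0,\\-t(l,l,l)\,\alpha_lX_{l-1}&\text{if }s=0.\end{cases}
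\end{equation}
The lemma follows from this, once we exclude the form $\alpha_lx_l+\beta_l$ with $\alpha_l\neq0$ and $r>0$.

If $Q^-=0$ then $s=0$, and \eqref{Qminus} shows that every $\alpha_l$ is zero. Suppose that $Q^-\neq0$ and $r>0$. Choose a complement $V_0$ to the span of the $\ell_u$ in the space of linear forms, and let $\pi$ be the projection onto $V_0$. The ring generated by the $x_i$ and the $\ell_u^{-1}$ is a polynomial ring, in a basis of $V_0$, over the span of the monomials. By \eqref{ell}, $\pi(x_l)\neq0$ for all $l$.

The part of $\Psi_l$ of degree $1$ in $V_0$ is $\alpha_lY_l\pi(x_l)$ in the case to be excluded, and zero otherwise. By \eqref{Qminus}, the sequence of these parts is annihilated by $Q^-$. Each monomial equals $Y_l$ for only finitely many $l$, so each coordinate of this sequence has finite support. By \eqref{ends} for $Q^-$, the sequence is zero.
\end{Prf}

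\begin{La}\label{mono}
We have $r=0$ and $b_0=b_1$. The $\Psi_j$ with $j\in J$ are scalar multiples of distinct monomials.
\end{La}

\begin{Prf}
By Lemma~\ref{shape}, $(Q\Psi)_l$ is a scalar multiple of $\ell_{l-s}X_{l-1}$ if $s>0$, and of $X_{l-1}/\ell_l$ if $s=0$. For $l<l'$ the two monomials differ: compare the exponents of $\ell_{l-s}$ in the first case, and of $\ell_{l'}$ in the second.

Now take a monomial occurring in some $\Psi_j$. Its coefficients in the $\Psi_j$ form a sequence of finite support, whose image under $Q$ has at most one nonzero term. By \eqref{ends}, $b_0=b_1$. Thus $\Psi_j\sim(Q\Psi)_{j+b_0}$, which proves the last assertion.

Suppose that $r>0$. The part of \eqref{row} of degree $1$ in $V_0$ is $\sum_j\pi(\mu_{lj})\Psi_j=0$. So $\mu_{lj}$ lies in the span of the $\ell_u$ for all $l$ and all $j\in J$, and hence for all $j$ by \eqref{transl}. A nonzero solution $x$ of the recurrence $\ell_u(x)=0$, $u\in\Z$, then violates (R1).
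\end{Prf}

From now on $\ell_u=x_u$. Call distinct pairs $(i,j)$ and $(i',j')$, with $j,j'\in J$, {\em partners} if $x_i\Psi_j\sim x_{i'}\Psi_{j'}$. By \eqref{row}, if $j\in J$ and $t(i,j,l)\neq0$ for some $l$, then $(i,j)$ has a partner.

\begin{La}\label{partners}
The difference $i-j$ takes exactly two values on the support of $t$. There are pairs $(i_1,j_1)$ and $(i_2,j_2)$ with these two differences, each of which is the only partner of the other.
\end{La}

\begin{Prf}
At least two values occur, since $k_z>0$.

Suppose first that $s>0$, so that $b_0>0$. Let $j\in J$ and $l=j+b_0$. Lemmas~\ref{shape} and~\ref{mono} give $\alpha_l\neq0$, and
\[
\Psi_j\sim x_{l-s}X_{l-1},\qquad \Psi_l\sim x_lX_{l-1}.
\]
In particular $J+b_0\subseteq J$. Hence every sufficiently large $j\in J$ has $j-b_0\in J$, and so $\Psi_j\sim x_jX_{j-1}$. For such $j$,
\[
\prod_{j\le u<l}x_u^{m_u}=x_j/x_{l-s}.
\]
Thus $s\le b_0$. Equality would force $m_u=0$ for all large $u$, so $s<b_0$. It follows that $m_j=1$, and that $m_u\le0$ for $j<u<l$. The large elements of $J$ therefore form a single progression with difference $b_0$.

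The quotients $\Psi_l/\Psi_j\sim x_l/x_{l-s}$ along this progression involve disjoint sets of variables. So, for large indices, the only partners are $(l-s,l)$ and $(l,l-b_0)$ with $l\in J$. The lemma follows, with differences $-s$ and $b_0$.

Now suppose that $s=0$. Then $b_0=0$, and $\Psi_j\sim X_{j-1}/x_j$ for $j\in J$. For $j<j'$ in $J$, the quotient $\Psi_{j'}/\Psi_j$ involves only $x_j,\ldots,x_{j'}$, and $x_{j'}$ has exponent $-1$. So partners $(i,j)$ and $(i',j')$ with $j<j'$ satisfy
\[
i'=j',\qquad j\le i<j',\qquad\Psi_{j'}/\Psi_j\sim x_i/x_{j'}.
\]
We say in this case that $(i,j)$ has a {\em later} partner.

For given $j$, at most one $i$ has this property. Indeed, suppose that also $\Psi_{j''}/\Psi_j\sim x_{i''}/x_{j''}$ with $j''>j'$. The quotient $\Psi_{j''}/\Psi_{j'}$ does not involve $x_i$, so
\begin{equation}\label{later}
i''=i\quad\text{and}\quad\Psi_{j''}/\Psi_{j'}\sim x_{j'}/x_{j''}.
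\end{equation}
Hence the values of $i-j$ on the support are $0$ and a single $e>0$. For each $j\in J$, the pair $(j+e,j)$ has a partner, and all its partners are later ones.

If it had two, $(j',j')$ and $(j'',j'')$ with $j'<j''$, then $(j',j')$ would have a later partner by \eqref{later}. But $(j'+e,j')$ also has a later partner, which contradicts the uniqueness just proved.
\end{Prf}

By \eqref{row} and Lemma~\ref{partners}, the nonzero vectors $t(i_1,j_1,\cdot)$ and $t(i_2,j_2,\cdot)$ are proportional. By \eqref{transl}, every vector $t(i,j,\cdot)$ is then a multiple of $t(i_1+d,j_1+d,\cdot)$ for some $d\in\Z$. If $t(i_1,j_1,\cdot)$ had more than one nonzero entry, the recurrence
\[
\sum_lt(i_1+d,j_1+d,l)\,z_l=0\qquad(d\in\Z)
\]
would have a nonzero solution, contrary to (R1). Therefore $|\Pi|=2$. This completes the proof of Proposition~\ref{lines}.

\section{The alternating case}\label{sec:alt}

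\begin{La}\label{tau}
Suppose that $|\Pi|>2$. After a shift of the third index, there are nowhere zero sequences $\alpha$ and $\alpha'$ such that $\tau(i,j,l)=\alpha_j\alpha_l'\,t(i,j,l)$ is alternating in its three arguments.
\end{La}

\begin{Prf}
Propositions~\ref{solv} and~\ref{lines} give a nonzero solution $\alpha$ of \eqref{alt}. If $\alpha_j\neq0$ and $t(i,j,l)\neq0$, then $i\neq j$, $\alpha_i\neq0$ and $t(j,i,l)\neq0$. By \eqref{transl}, the set of differences $i-j$ on the support of $t$ is closed under negation. Let $g$ be its greatest common divisor. Then the support of every solution of \eqref{alt} is a union of residue classes modulo $g$. The solutions form a $\Phi$-invariant vector space over the infinite field $\Omega$, so some solution is nowhere zero. For this $\alpha$, the array $\alpha_jt(i,j,l)$ is alternating in $i$ and $j$.

Since $k_z\le k_x$, Sections~\ref{sec:group} and~\ref{sec:lines} also apply with $y$ and $z$ interchanged. After a shift of the third index, they give a nowhere zero $\alpha'$ for which $\alpha_l't(i,j,l)$ is alternating in $i$ and $l$. Then $\tau$ is alternating in both pairs of arguments, and hence in all three.
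\end{Prf}

\begin{Pro}\label{two}
The support of $\tau$ consists of the permutations of the triples $(u,u+1,u+2)$.
\end{Pro}

\begin{Prf}
Let $D$ be the largest difference between two entries of a triple in the support. Then $k=2D$ and $D\ge2$. Suppose that $D\ge3$. We construct a second stable line, and show that it contradicts (R2).

Rescale the $y_j$ and the rows, so that row $l$ becomes $\sum_{i,j}\tau(i,j,l)x_iy_j=0$. Then $x\in\cK(x)$ for every regular $x$, so $H$ fixes $\xi$. By the Lie--Kolchin theorem, $H$ preserves a two-dimensional subspace $\langle\xi,\eta\rangle$. For a modification $x$ on a window $W$ of length at most $4k+1$, write
\[
S(x)\eta=\chi\eta+\beta\xi .
\]
Let $y$ and $\tilde y$ be the elements of $\cK(x)$ that agree with $\eta$ far to the left and far to the right, respectively. Then $y=\chi\tilde y+\beta x$. By (F1), $y_j$ involves only variables of index at most $j$, and $\tilde y_j$ only variables of index at least $j$.

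Up to sign, the extreme coefficients of the rows are the forms
\[
p_u(x)=\sum_v\tau(u,v,u+D)\,x_v .
\]
Hence $\chi$ is a constant times a product of powers of the $p_u$. Let the first and last variables of $p_u$ be $x_{u+d}$ and $x_{u+D-d'}$, where $d,d'\ge1$ and $d+d'\le D$. Since $D\ge3$, one of $D-d$ and $D-d'$ is at least $2$. The construction below is symmetric under reversing the order of $\Z$, so we may assume that $D-d\ge2$.

Put
\[
Z_u=p_u(y)/p_u(x),\qquad\tilde Z_u=p_u(\tilde y)/p_u(x),
\]
so that $Z_u=\chi\tilde Z_u+\beta$. The terms of row $u$ that contain the index $u+D$ add up to $p_u(x)y_{u+D}-x_{u+D}p_u(y)$. The terms of row $u+D$ that contain the index $u$ add up to $x_up_u(\tilde y)-p_u(x)\tilde y_u$. Therefore
\begin{align}
y_{u+D}&=Z_u\,x_{u+D}+(\text{a function not involving }x_{u+D}),\label{right}\\
\tilde y_u&=\tilde Z_u\,x_u+(\text{a function not involving }x_u),\label{left}
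\end{align}
where $Z_u$ does not involve $x_{u+D}$, and $\tilde Z_u$ does not involve $x_u$. We claim that
\begin{equation}\label{period}
Z_u=Z_{u+d}\qquad\text{whenever }u+d,\ u+D\in W.
\end{equation}

To prove this, put $i=u+d$ and $j=u+D$. As $j-i>D-d-d'$, no form $p_v$ involves both $x_i$ and $x_j$. So $\chi=\chi_1\chi_2$, where $\chi_1$ does not involve $x_j$ and $\chi_2$ does not involve $x_i$. Consider
\[
\chi_1^{-1}(x_{j-1}y_j-x_jy_{j-1})=\chi_2\,(x_{j-1}\tilde y_j-x_j\tilde y_{j-1}).
\]
The right-hand side does not involve $x_i$, because $i<j-1$. By \eqref{right}, the left-hand side has degree at most $1$ in $x_j$, and the coefficient of $x_j$ is
\[
\chi_1^{-1}(x_{j-1}Z_u-y_{j-1})=\chi_2\,(x_{j-1}\tilde Z_u-\tilde y_{j-1}).
\]
It follows that $\tilde Z_u$ does not involve $x_i$. Now $x_i$ is the first variable of $p_u$. Comparing coefficients of $x_i$ in $\tilde Z_u\,p_u(x)=p_u(\tilde y)$, and using \eqref{left}, we get $\tilde Z_u=\tilde Z_i$. This proves \eqref{period}.

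Taking $x=\xi$ and varying $W$ shows that $p_u(\eta)/p_u(\xi)$ has the same value $\zeta$ for all multiples $u$ of $d$. Let $x$ be a modification on a window $I$ of length at most $3k+1$, and take $W=[\min I-D,\max I+D]$. Let $u_0$ be the largest multiple of $d$ with $u_0\le\min I-D$, and $u_1$ the smallest with $u_1\ge\max I$. Then $Z_{u_0}=\zeta=\tilde Z_{u_1}$, while \eqref{period} gives $Z_{u_0}=Z_{u_1}$. Hence $\zeta=\chi\zeta+\beta$, that is,
\[
S(x)(\eta-\zeta\xi)=\chi\,(\eta-\zeta\xi).
\]

So $\eta-\zeta\xi$ spans a $(3k+1)$-stable line. By Proposition~\ref{lines}, its terms are $\theta_j\xi_j$, where $(\theta_i-\theta_j)\tau(i,j,l)=0$ for all $i,j,l$. By (R2) and the symmetry of the support, the differences $i-j$ on the support generate $\Z$. Thus $\theta$ is constant and $\eta\in\langle\xi\rangle$, a contradiction.
\end{Prf}

We can now prove the first assertion of Theorem~\ref{main}. By Lemma~\ref{reduce} we may assume that \eqref{expr} is reduced. If $|\Pi|=1$, then $T$ is isotopic to $\Tr(xyz)$.

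If $|\Pi|=2$, then shifting indices and scaling $z$ gives $x\circ y=xy-c\,x^{\sigma^a}y^{\sigma^b}$. The integers $a$, $b$ and $a-b$ are nonzero and at most $k$ in absolute value, so they are coprime to $n$. By Hilbert's Theorem~90, this multiplication is nonsingular if and only if $\N(c)\neq1$.

If $|\Pi|>2$, then Lemma~\ref{tau} and Proposition~\ref{two} apply. We have
\[
\alpha_j/\alpha_{j+1}=-t(j,j+1,j+2)/t(j+1,j,j+2).
\]
By \eqref{transl} this equals $B^{\sigma^j}$ for some $B\in F^\times$. Similarly, $\alpha_l'/\alpha'_{l+1}=C^{\sigma^l}$ for some $C\in F^\times$. Since $t(i,j,l)=\tau(i,j,l)/(\alpha_j\alpha_l')$, the six terms $t(i,j,l)x_iy_jz_l$ with $\{i,j,l\}=\{0,1,2\}$ add up to
\[
e\,\det\left[\begin{matrix}x_0&x_1&x_2\\ y_0&By_1&BB^\sigma y_2\\ z_0&Cz_1&CC^\sigma z_2\end{matrix}\right]
\]
for some $e\in F^\times$. The tensor $T$ is the trace of this expression. By Lemma~\ref{det}, $T$ is isotopic to $D_{1,B,C}$, and $1$, $\N(B)$ and $\N(C)$ are distinct.

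We have also seen that all tensors in Table~\ref{table:main} are nonsingular. It remains to separate the orbits.

\section{Orbits, stabilisers and symmetric representatives}\label{sec:stabs}

In this section $q$ is arbitrary, and $n>1$ is coprime to $6$.

For each tensor in Table~\ref{table:main}, the determinant $f$ with respect to any of the three variables is a multiple of the product of the $n$ split coordinates. This is clear for fields and twisted fields, and is Lemma~\ref{det}(i) for determinant tensors. An isotopy between two such tensors therefore permutes the split coordinates of each variable up to scalars. So each of its three components has the form
\begin{equation}\label{monomial}
x\mapsto gx^\rho,\qquad g\in F^\times,\quad\rho\in\mathrm{Gal}(F/\F_q).
\end{equation}
These maps preserve the number of terms in \eqref{expr}, which is $1$, $2$ and $6$ in the three rows of the table. This completes the proof of Theorem~\ref{main}.

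Following \cite{LaPo}, we say that an orbit has a {\em symmetric representative} if it contains a subspace of symmetric matrices.

\begin{Pro}\label{orbits}
The nonsingular determinant tensors form $\frac12\varphi(n)(q-2)(q-3)$ isotopy classes, where $\varphi$ is Euler's function. The stabiliser of each corresponding subspace in $\PGL(n,\F_q)\times\PGL(n,\F_q)$ is cyclic of order $n$. None of these orbits has a symmetric representative.
\end{Pro}

\begin{Prf}
On the six terms of a determinant tensor, the exponents of $\sigma$ in any two variables differ by $\pm1,\pm1,\pm2$. This multiset has sum zero, and $6$ is invertible modulo $n$. Hence an isotopy between determinant tensors uses the same $\rho$ in all three maps \eqref{monomial}, and the multiset determines $\{\sigma,\sigma^{-1}\}$. Reversing the order of the columns shows that $\sigma$ and $\sigma^{-1}$ give the same classes.

Fix $\sigma$. The coefficients of $xy^\sigma z^{\sigma^2}$ and $x^\sigma yz^{\sigma^2}$ have quotient $-B/A$. So $\N(B/A)$ is an isotopy invariant, and likewise $\N(C/A)$. Conversely, multiplying $A,B,C$ by a common element only multiplies the determinant by an element of $F^\times$. Replacing $y$ by $gy$ changes $B$ to $Bg^{\sigma-1}$ and multiplies the determinant by $g$, and similarly for $z$. By Hilbert's Theorem~90 and Lemma~\ref{det}(ii), tensors with the same two invariants are therefore isotopic by maps with $\rho=1$. There are $(q-2)(q-3)$ possible pairs of invariants.

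Conjugating $A,B,C$ preserves the invariants, so every $\rho$ occurs in the stabiliser. Suppose that $(x,y,z)\mapsto(g_1x,g_2y,g_3z)$ fixes the tensor. The quotients of coefficients above show that $g_2/g_1$ and $g_3/g_1$ lie in $\F_q$. Then $g_1^{1+\sigma+\sigma^2}\in\F_q$, so $g_1^{\sigma^3}=g_1$ and $g_1\in\F_q$. Hence the stabiliser is isomorphic to $\mathrm{Gal}(F/\F_q)$.

Finally, a tensor whose orbit has a symmetric representative is isotopic to the tensor obtained by interchanging $y$ and $z$. This interchange swaps the two invariants, which are distinct.
\end{Prf}

In particular, under the hypotheses of Theorem~\ref{main}, every orbit of width at most $k$ that has a symmetric representative comes from a field or a twisted field.

\begin{thebibliography}{99}

\bibitem{Albert} A.~A. Albert, Generalized twisted fields, {\em Pacific J. Math.} {\bf 11} (1961) 1--8.

\bibitem{Borel} A. Borel, {\em Linear Algebraic Groups}, second edition, Springer, 1991.

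\bibitem{CM} A. Cafure and G. Matera, Improved explicit estimates on the number of solutions of equations over a finite field, {\em Finite Fields Appl.} {\bf 12} (2006) 155--185.

\bibitem{Dickson} L.~E. Dickson, Linear algebras in which division is always uniquely possible, {\em Trans. Amer. Math. Soc.} {\bf 7} (1906) 370--390.

\bibitem{Grozman} P.~Ya. Grozman, Classification of bilinear invariant operators over tensor fields, {\em Funct. Anal. Appl.} {\bf 14} (1980) 127--128.

\bibitem{Kap} I. Kaplansky, Three-dimensional division algebras II, {\em Houston J. Math.} {\bf 1} (1975) 63--79.

\bibitem{Knuth} D.~E. Knuth, Finite semifields and projective planes, {\em J. Algebra} {\bf 2} (1965) 182--217.

\bibitem{Lavrauw} M. Lavrauw, Finite semifields and nonsingular tensors, {\em Des. Codes Cryptogr.} {\bf 68} (2013) 205--227.

\bibitem{LaPo} M. Lavrauw and T. Popiel, The symmetric representation of lines in $\PG(\F^3\otimes\F^3)$, arXiv:1707.07323.

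\bibitem{LaSh} M. Lavrauw and J. Sheekey, Canonical forms of $2\times3\times3$ tensors over the real field, algebraically closed fields, and finite fields, {\em Linear Algebra Appl.} {\bf 476} (2015) 133--147.

\bibitem{Me77} G. Menichetti, On a Kaplansky conjecture concerning three-dimensional division algebras over a finite field, {\em J. Algebra} {\bf 47} (1977) 400--410.

\bibitem{Me96} G. Menichetti, $n$-dimensional algebras over a field with a cyclic extension of degree $n$, {\em Geom. Dedicata} {\bf 63} (1996) 69--94.

\bibitem{NZ} G.~P. Nagy and Y. Zhou, Semifields in prime dimensions and counterexamples to Kaplansky's conjecture, arXiv:2609.32651.

\bibitem{vdPS} M. van der Put and M.~F. Singer, {\em Galois Theory of Difference Equations}, Lecture Notes in Mathematics 1666, Springer, 1997.

\end{thebibliography}

\end{document}
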